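\documentclass[11pt]{amsart}
\usepackage{amssymb, amsmath}
\usepackage[bookmarks=false]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\TT}{\mathcal{T}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Isom}{Isom}
\DeclareMathOperator{\mass}{mass}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}

\begin{document}
\title[Convex tilings without modular forms]{Counting convex tilings of the sphere without modular forms}
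\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Engel and Smillie expressed the weighted number of convex tilings of the sphere by $n$ triangles, squares, or hexagons through divisor sums. They did so by integrating a Siegel theta function over Thurston's moduli space of flat cone spheres. We give a shorter proof of all three formulas, which starts from the same moduli space and needs no automorphic forms. First, we convert tilings into vectors of a Hermitian lattice $\Lambda$. Then, for each prime $p$, we count in two ways the pairs formed by a vector and a copy of $\Lambda$, rescaled by $p$, which contains it. The result is the recursion satisfied by the divisor sums. Finally, we normalize by listing the smallest tilings.
\end{abstract}

\maketitle

\section{Introduction}

By a {\it tiling} we mean an oriented sphere assembled from triangles, squares, or hexagons by gluing their sides in pairs. Set $k=6$, $4$, or $3$ accordingly. A vertex of degree $d$ has {\it curvature} $\mu=k-d$, and a tiling is {\it convex} when no curvature is negative. As in \cite{es}, a hexagon-tiling comes with a proper coloring of its vertices in black and white, in which every white vertex has curvature zero. Tilings are counted up to isomorphisms preserving orientation and colors. A convex tiling $\TT$ with curvatures $\mu_i$ has {\it weight}
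$$wt(\TT)=\frac{1}{|\Aut^+(\TT)|}\prod_i\frac{(1-\mu_i/k)^{\mu_i-1}}{\mu_i!}.$$

Thurston \cite{thurston} parametrized convex triangulations by orbits of vectors in a Hermitian lattice. Starting from his description, Engel and Smillie proved the following theorem, of which we give a new proof. Here $\sigma_s(n)=\sum_{d\mid n}d^s$, and all arithmetic functions are taken to vanish at non-integers.

\begin{theorem}[\cite{es}, Theorem 1.1]\label{main}
The total weight of the oriented convex tilings of $S^2$ with $n$ tiles equals
\begin{align*}
&\frac{809}{2^{15}3^{13}5^2}\,\sigma_9(n/2) &&\text{for triangles,}\\
&\frac{1}{2^{13}3^2}\,\bigl(\sigma_5(n)+8\sigma_5(n/2)\bigr) &&\text{for squares,}\\
&\frac{1}{2^33^4}\,\bigl(\sigma_3(n)-9\sigma_3(n/3)\bigr) &&\text{for hexagons.}
\end{align*}
\end{theorem}

Say that a tiling has {\it size} $n$ if it consists of $2n$ triangles, $n$ squares, or $n$ hexagons. Let $N(n)$ be the total weight of the convex tilings of size $n$. Put $\zeta=e^{2\pi i/k}$ and
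$$\begin{array}{l|cccc}
 & k & s=2k-3 & \delta=|1-\zeta|^2 & \varepsilon\\ \hline
\text{triangles} & 6&9&1&0\\
\text{squares} & 4&5&2&8\\
\text{hexagons} & 3&3&3&-9
\end{array}$$
We deduce Theorem \ref{main} from a recursion, which determines $N$ from $N(1)$.

\begin{theorem}\label{recursion}
For every prime $p$ and every $n\geq 1$,
$$N(pn)-(1+p^s)N(n)+p^sN(n/p)=
\begin{cases}\varepsilon N(n)&\text{if $p=\delta$ and $p\nmid n$,}\\ 0&\text{otherwise.}\end{cases}$$
\end{theorem}

The proof in \cite{es} integrates a Siegel theta function over a complex ball quotient. It evaluates four kinds of orbital integrals, bounds the result at the cusps to obtain a Maass form, differentiates to obtain a modular form, and identifies the latter in a space of known dimension. The later enumerations of fullerenes \cite{fullerenes, kat} also rest on theta integrals. We replace this whole chain with a double count and linear algebra modulo $p$. The geometric input remains that of \cite{es}, namely the uniformization theorem of Deligne, Mostow, and Thurston. Beyond it, we use only the textbook theorems of Meyer and Witt. We neither use nor reprove the general modularity theorem of \cite{es}.

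The double count has classical sources. It is a version, for orbits in an indefinite Hermitian lattice, of Eichler's commutation relation \cite{eichler}, which describes Hecke operators on theta series by means of sublattices. Walling \cite{walling} used Hecke operators to derive relations among average representation numbers of definite forms, and Hafner and Walling \cite{hw} obtained explicit formulas for indefinite quadratic forms. Our adjacent lattices are the neighbors of Kneser \cite{kneser}; see \cite{schiemann} for the Hermitian case. The coordinates on the lattice and the values of $N(1)$ are those of \cite{es}, and we rederive what we need about them.

Section 2 shows that $N(n)$ is proportional to a weighted number of orbits in an explicit lattice $\Lambda$. Section 3 recognizes certain sublattices of $\Lambda$ as rescaled copies of $\Lambda$. Section 4 carries out the double count and proves Theorem \ref{recursion}. Section 5 solves the recursion.

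\section{Tilings and Period Vectors}

Let $\OO=\Z[\zeta]$, a principal ideal domain, and let $\Lambda=\OO^{s+1}\subset\C^{s+1}$. For $x=(x_1,\dots,x_{2k-2})\in\C^{s+1}$ set $x_0=x_{2k-1}=0$, and define
\begin{equation}\label{form}
\ip{x}{y}=-\sum_{j=1}^{2k-1}(x_j-\zeta x_{j-1})(\overline{y_j-y_{j-1}}),\qquad Q(x)=\frac{\ip{x}{x}}{1+\zeta}.
\end{equation}
The Gram matrix of $\ip{\,}{\,}$ is tridiagonal, with $-(1+\zeta)$ on the diagonal, $\zeta$ above it, and $1$ below it. Hence $\ip{y}{x}=\zeta\overline{\ip{x}{y}}$, so that $\ip{\,}{\,}/(1+\zeta)$ is Hermitian. Its eigenvalues are
$$-1+\frac{\cos(j\pi/(2k-1))}{\cos(\pi/k)},\qquad 1\leq j\leq 2k-2,$$
so its signature is $(1,s)$. The positive lines form the complex hyperbolic space $\mathbb{CH}^s$. Let $U$ be the group of $\OO$-linear isometries of $\Lambda$, and let
$$\Lambda_n=\{x\in\Lambda: Q(x)=n\}.$$
The stabilizer in $U$ of a positive line is discrete and compact, hence finite.

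In this paper, a {\it flat cone sphere} is an oriented sphere $S$ with a metric which is flat except at cone points $z_0,\dots,z_r$ of angles $2\pi(1-\mu_j/k)$, for integers $0<\mu_j<k$. By Gauss--Bonnet, $\sum\mu_j=2k$. Call $S$ {\it generic} if every $\mu_j$ is $1$. A convex tiling becomes a flat cone sphere when its tiles are made regular.

Cut $S$ along simple arcs $\gamma_j$ from $z_0$ to $z_j$, for $1\leq j\leq r$, which meet only at $z_0$. This gives a disc $P$. Number the arcs so that the oriented boundary of $P$, read from an initial corner, is $\gamma_1\gamma_1^{-1}\cdots\gamma_r\gamma_r^{-1}$. A {\it developing map} is an orientation-preserving local similarity $D\colon P\to\C$ which sends the initial corner to $0$. It is unique up to a factor in $\C^*$ and need not be injective. The images of the two copies of $\gamma_j$ differ by the rotation by $\zeta^{\mu_j}$ about $D(z_j)$. So if $u_j$ is the increment of $D$ along $\gamma_j$, its increment along $\gamma_j^{-1}$ is $-\zeta^{\mu_j}u_j$. Form the list
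$$(d_1,\dots,d_{2k-1})=(\underbrace{0,\dots,0}_{\mu_0-1},\ u_1,\zeta u_1,\dots,\zeta^{\mu_1-1}u_1,\ \dots,\ u_r,\zeta u_r,\dots,\zeta^{\mu_r-1}u_r).$$
Since the boundary closes up, $(1-\zeta)\sum d_i=\sum(1-\zeta^{\mu_j})u_j=0$. The {\it period vector} of $D$ is the vector $x\in\C^{s+1}$ with $x_j=d_1+\dots+d_j$.

Every period vector is a limit of period vectors of generic spheres. Indeed, in a conformal coordinate on $S$ we have $dD=c\prod(z-z_j)^{-\mu_j/k}dz$. Split each $z_j$ into $\mu_j$ points at mutual distances of order $\rho$, replace $\gamma_j$ by $\mu_j$ parallel arcs, and insert $\mu_0-1$ short arcs at the initial corner. The integrals within the $j$th cluster are $O(\rho^{1-\mu_j/k})$, so the new list of increments tends to the one above as $\rho\to0$.

\begin{lemma}\label{area}
The area of $S$, measured by $D$, is $Q(x)\im\zeta$.
\end{lemma}

\begin{proof}
By continuity we may take $S$ generic. The area is $\frac12\im\oint_{\partial P}\overline{D}\,dD$. Replacing the image of each side by its chord leaves this unchanged, because the errors from two glued sides cancel. The corners map alternately to $a_j=(1-\zeta)x_j$ and $b_j=x_j-\zeta x_{j-1}$, in the order $a_0,b_1,a_1,b_2,\dots$. By \eqref{form}, the area is
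\[
\tfrac12\im\sum_j\overline{b}_j(a_j-a_{j-1})=-\tfrac12\im\bigl((1-\zeta)(1+\overline{\zeta})\bigr)Q(x)=Q(x)\im\zeta.\qedhere
\]
\end{proof}

Let $\mathcal{M}$ be the moduli space of generic flat cone spheres, with unlabelled cone points, up to oriented similarity. The lines $\C x\in\mathbb{CH}^s$ are Thurston's local coordinates on $\mathcal{M}$. Any arc between cone points can be deformed into a chain of arcs $\gamma_j^{\pm1}$ joined by turns about cone points, so its developed increment is a sum of terms $\pm\zeta^au_j$. A change of cuts therefore acts on $x$ by a matrix in $GL_{s+1}(\OO)$, which lies in $U$ by Lemma \ref{area}. Thus the monodromy group of $\mathcal{M}$ is $\PP\Gamma=\Gamma/\OO^\times$ for some group $\Gamma$ with $\OO^\times\subset\Gamma\subset U$. We will not need to identify $\Gamma$.

We now quote the uniformization theorem. Its hypothesis, that $\pi-2\pi/k$ divides $2\pi$, holds for our three values of $k$.

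\begin{theorem}[Deligne--Mostow, Thurston]\label{uniform}\
\begin{enumerate}
\item[(a)] The metric completion $\overline{\mathcal{M}}$ is the space of oriented similarity classes of all flat cone spheres. The map $S\mapsto\C x$ on $\mathcal{M}$ extends to an isometry $\overline{\mathcal{M}}\to\PP\Gamma\backslash\mathbb{CH}^s$.
\item[(b)] In the completed moduli space with $2k$ labelled points, consider a point at which they have collided in clusters of sizes $\mu_j$. The solid angle there, as a fraction of the full solid angle, is $\prod_j(1-\mu_j/k)^{\mu_j-1}$.
\end{enumerate}
\end{theorem}

For (a), see Theorems 0.2, 3.4, and 4.1 of \cite{thurston}, or \cite{dm, mostow, schwartz}. For (b), see Proposition 3.6 of \cite{thurston} and Section 8 of \cite{mcmullen}.

The symmetric group on the $2k$ labels acts faithfully on the labelled space, and a point over $S$ has stabilizer of order $|\Isom^+(S)|\prod\mu_j!$. The solid angle at a point of $\PP\Gamma\backslash\mathbb{CH}^s$ is the reciprocal of the order of its stabilizer. So the line $\ell=\C x$ of $S$ satisfies
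\begin{equation}\label{stab}
\frac{1}{|\PP\Gamma_\ell|}=\frac{1}{|\Isom^+(S)|}\prod_j\frac{(1-\mu_j/k)^{\mu_j-1}}{\mu_j!}.
\end{equation}

\begin{definition}
If a group $G$ acts on a set $X$ with finite stabilizers $G_x$, let
$$\mass_G(X)=\sum_{x\in G\backslash X}\frac{1}{|G_x|}\in[0,\infty].$$
For $n\geq1$, let $m(n)=\mass_U(\Lambda_n)$.
\end{definition}

If $Y\to X$ is an equivariant map with fibers $Y_x$, the orbit-stabilizer formula for $G_x$ acting on $Y_x$ gives
\begin{equation}\label{fiber}
\mass_G(Y)=\sum_{x\in G\backslash X}\frac{|Y_x|}{|G_x|}.
\end{equation}
Taking $Y=G/H\times X$ shows that $\mass_H(X)=[G:H]\mass_G(X)$ for any subgroup $H$, of finite index or not.

\begin{proposition}\label{dictionary}
The numbers $m(n)$ are finite, and $N(n)=C\,m(n)$ for a constant $0<C<\infty$ independent of $n$.
\end{proposition}

\begin{proof}
Consider the regular tiling of $\C$ whose set of vertices (black vertices, if $k=3$) is $\OO$. Its oriented symmetries are the maps $z\mapsto\zeta^az+b$ with $b\in\OO$. Two triangles, one square, or one hexagon have area $\im\zeta$.

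Fix a flat cone sphere $S$ and a system of cuts, with period line $\ell$. Developing maps correspond bijectively to nonzero vectors $x\in\ell$. Let $X$ be the set of tilings of $S$ of size $n$ by regular polygons, with a (black) vertex at every cone point.

If $x\in\Lambda_n$, all corners of $P$ develop into $\OO$, so the gluing rotations are symmetries of the planar tiling. That tiling then pulls back to $S$. Each face is a copy of a tile, since a proper quotient of a tile would have a cone point at its center. By Lemma \ref{area}, we obtain an element of $X$. Conversely, each element of $X$ is the pullback of the planar tiling under exactly $k$ developing maps, and these send the corners of $P$ into $\OO$. Hence $k|X|=|\ell\cap\Lambda_n|$.

The orbits of $\Isom^+(S)$ on $X$ are the isomorphism classes of convex tilings of size $n$ whose flat cone sphere is similar to $S$, and the stabilizers are their automorphism groups. By \eqref{stab}, these classes have total weight
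$$\frac{|X|}{|\PP\Gamma_\ell|}=\frac{|\OO^\times|}{k}\cdot\frac{|\ell\cap\Lambda_n|}{|\Gamma_\ell|}.$$
Summing over $S$, and using Theorem \ref{uniform}(a) and \eqref{fiber}, we find
$$N(n)=\frac{|\OO^\times|}{k}\mass_\Gamma(\Lambda_n)=\frac{|\OO^\times|}{k}\,[U:\Gamma]\,m(n).$$
Convex tilings exist, and there are finitely many of each size. So $[U:\Gamma]$ and every $m(n)$ are finite.
\end{proof}

\section{Rescaled Copies of $\Lambda$}

Let $K=\Q(\zeta)$ and $V=K^{s+1}$. A {\it lattice} $L$ is the $\OO$-span of a basis of $V$. It is {\it self-dual} if $L=\{x\in V:\ip{x}{L}\subset\OO\}$, or equivalently if its Gram matrix lies in $GL_{s+1}(\OO)$. By induction, the $j$th leading minor of the Gram matrix of $\Lambda$ is $(-1)^j(1+\zeta+\dots+\zeta^j)$. For $j=2k-2$ this is the unit $-\zeta^{-1}$, so $\Lambda$ is self-dual.

On any self-dual lattice, $Q$ takes values in $\Z$, because $Q(x)$ is real and $(1+\zeta)Q(x)\in\Z+\Z\zeta$. Define $t(\alpha)=2\re\bigl(\alpha/(1+\zeta)\bigr)$. Then
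\begin{equation}\label{polar}
Q(x+y)=Q(x)+Q(y)+t\ip{x}{y},\qquad t(a+b\zeta)=a+b\quad(a,b\in\Z).
\end{equation}

We will use Meyer's theorem: a nondegenerate indefinite quadratic form over $\Q$ in at least five variables has a nontrivial zero. Recall also that a nondegenerate form with a nontrivial zero takes every rational value. Both facts are in Chapter IV of \cite{serre}. The next proposition is a variant of uniqueness results of Allcock \cite{allcock} and Basak \cite{basak}, and has a short direct proof.

\begin{proposition}\label{unique}
Every self-dual lattice $L\subset V$ is isometric to $\Lambda$.
\end{proposition}

\begin{proof}
Let $e$ be a primitive isotropic vector of a self-dual lattice. The lattice contains vectors $f$ with $\ip{f}{e}=1$, and such vectors generate it. For each of them, $f-Q(f)e$ is isotropic by \eqref{polar}, and still pairs to $1$ with $e$. By Meyer's theorem, $\Lambda$ contains such an $e$. Hence $\Lambda$ is generated by finitely many nonzero isotropic vectors.

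Let $u$ be one of these generators. Write $u=(a/b)e$, where now $e$ is primitive in $L$ and $a,b\in\OO$ are coprime. Choose an isotropic $f\in L$ with $\ip{f}{e}=1$. The Gram matrix of $e,f$ is invertible over $\OO$, so $L=(\OO e+\OO f)\perp L_0$ for some $L_0$. The lattice
$$L'=(\OO\,b^{-1}e+\OO\,\overline{b}f)\perp L_0$$
is isometric to $L$ and contains $u$. It also contains every $x\in L\cap\Lambda$. Indeed, the coefficient of $f$ in $x$ is $\ip{x}{e}$, and this is divisible by $\overline{b}$ because $(\overline{a}/\overline{b})\ip{x}{e}=\ip{x}{u}\in\OO$.

Replace $L$ by $L'$ and repeat with each generator in turn. We arrive at a lattice which is isometric to $L$ and contains $\Lambda$. As both are self-dual, it equals $\Lambda$.
\end{proof}

From here to the end of Section 4, fix a prime $p$. A {\it similitude} is a $K$-linear map $g\colon V\to V$ satisfying $\ip{gx}{gy}=p\ip{x}{y}$.

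\begin{lemma}\label{similitude}
A similitude exists.
\end{lemma}

\begin{proof}
As $\dim V$ is even, $V$ is an orthogonal sum of planes, on each of which $Q$ is a multiple of $|x|^2+c|y|^2$ for some $c\in\Q^\times$. Meyer's theorem, applied to the form $|\alpha|^2+c|\beta|^2-pz^2$ on $K^2\oplus\Q$, yields $\alpha,\beta\in K$ with $|\alpha|^2+c|\beta|^2=p$. The map $(x,y)\mapsto(\alpha x-c\overline{\beta}y,\ \beta x+\overline{\alpha}y)$ multiplies the form on the plane by $p$.
\end{proof}

\begin{definition}
A {\it Lagrangian} is a lattice $M\subset\Lambda$ of index $p^{s+1}$ such that $\ip{M}{M}\subset p\OO$. Let $\LL$ be the finite set of Lagrangians.
\end{definition}

Passing to a sublattice multiplies the Gram determinant by the index. So a Lagrangian is the same as a sublattice of $\Lambda$ which is self-dual for $\frac1p\ip{\,}{\,}$:
\begin{equation}\label{dual}
M=\{x\in V:\ip{M}{x}\subset p\OO\}.
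\end{equation}
In particular $M\supset p\Lambda$, the quotient $M/p\Lambda$ has order $p^{s+1}$, and $Q(M)\subset p\Z$.

\begin{corollary}\label{copies}
The Lagrangians are exactly the lattices $g\Lambda$, where $g$ is a similitude with $g\Lambda\subset\Lambda$.
\end{corollary}

\begin{proof}
Each such $g\Lambda$ satisfies \eqref{dual}. Conversely, let $M$ be a Lagrangian and let $g_0$ be any similitude. Then $g_0^{-1}M$ is self-dual, so it equals $h\Lambda$ for an isometry $h$ of $V$. Take $g=g_0h$.
\end{proof}

\section{Counting Vectors in Sublattices}

Fix $n\geq1$. Let $\Sigma$ be the set of similitudes $g$ with $g\Lambda\subset\Lambda$. To a pair $(g,w)\in\Sigma\times\Lambda_n$ we attach
$$M=g\Lambda,\qquad v=gw,\qquad M'=pg^{-1}\Lambda.$$
Since $g\Lambda\supset p\Lambda$, the map $g\mapsto pg^{-1}$ is an involution of $\Sigma$. Thus $M$ and $M'$ are both Lagrangians, and $(M,v)$ and $(M',w)$ lie respectively in
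$$A=\{(M,v)\in\LL\times\Lambda_{pn}: v\in M\},\qquad B=\LL\times\Lambda_n.$$

\begin{lemma}\label{exchange}
If $U$-invariant subsets of $A$ and $B$ have the same preimage in $\Sigma\times\Lambda_n$, then they have the same mass with respect to $U$.
\end{lemma}

\begin{proof}
Let $U\times U$ act on $\Sigma\times\Lambda_n$ by $(a,b)(g,w)=(agb^{-1},bw)$. Each factor acts freely. By Corollary \ref{copies}, the quotient by the second factor is $A$ and the quotient by the first is $B$. Dividing by a freely acting factor changes neither the set of orbits nor the orders of the stabilizers. So both masses equal the mass of the preimage with respect to $U\times U$.
\end{proof}

To use this, we need the number of zeros of $Q$ modulo $p$ on a coset of a Lagrangian.

\begin{lemma}\label{coset}
Suppose $p\neq\delta$. If $M\in\LL$ and $u\in\Lambda\setminus M$, then $Q$ vanishes modulo $p$ at exactly $p^s$ of the $p^{s+1}$ points of $(u+M)/p\Lambda$.
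\end{lemma}

\begin{proof}
For $y\in M$ we have $Q(u+y)\equiv Q(u)+t\ip{y}{u}\pmod p$. It suffices to show that this affine function of $y$ is not constant. By \eqref{dual}, the ideal $\ip{M}{u}+p\OO$ is strictly larger than $p\OO$. It therefore contains either $1$ or an element $\varpi=a+b\zeta$ with $|\varpi|^2=p$. We check that $t$ is nonzero modulo $p$ on both. First, $t(1)=1$. Next, suppose that $p$ divides $t(\varpi)=a+b$. Then $p\nmid b$, because $p\nmid\varpi$, while $\varpi$ divides $t(\varpi)-\varpi=b(1-\zeta)$. So $\varpi\mid 1-\zeta$, contradicting $p\neq\delta$.
\end{proof}

Either $p$ remains prime in $\OO$, or $p=\varpi\overline{\varpi}$ for some $\varpi\in\OO$. The prime $p=\delta$ is of the second kind. We take the two cases in turn.

\begin{proposition}\label{inert}
If $p$ is prime in $\OO$, then $m(pn)=(1+p^s)m(n)-p^sm(n/p)$.
\end{proposition}

\begin{proof}
Since $|1+\zeta|^2\leq3$, the element $1+\zeta$ is invertible in $\OO/p\OO=\F_{p^2}$. So $\Lambda/p\Lambda$ is a nondegenerate Hermitian space of even dimension over a finite field. The Lagrangians correspond to its totally isotropic subspaces of half the dimension. Such subspaces exist, and by Witt's theorem the unitary group of the space is transitive on nonzero isotropic vectors; see Chapters 7 and 10 of \cite{taylor}. Thus all these vectors lie in the same number $\nu>0$ of Lagrangians.

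Counting along the cosets of one Lagrangian with Lemma \ref{coset}, we find $(p^{s+1}-1)(1+p^s)$ nonzero isotropic vectors. Each Lagrangian contains $p^{s+1}-1$ of them, so $|\LL|=(1+p^s)\nu$.

A vector $v\in\Lambda_{pn}$ lies in every Lagrangian if $v\in p\Lambda$, and in $\nu$ of them otherwise. The vectors of the first kind form the set $p\Lambda_{n/p}$. By \eqref{fiber}, the equality $\mass_U(A)=\mass_U(B)$ reads
$$|\LL|\,m(n/p)+\nu\bigl(m(pn)-m(n/p)\bigr)=|\LL|\,m(n).$$
Divide by $\nu$.
\end{proof}

Now let $p=\varpi\overline{\varpi}$, where $\varpi$ and $\overline{\varpi}$ may be associates. Then $\OO/\varpi\OO=\F_p$, and $\varpi\Lambda$ and $\overline{\varpi}\Lambda$ are Lagrangians. Call two lattices {\it adjacent} if their intersection has index $p$ in each.

\begin{lemma}\label{neighbor}
A vector $u\in\Lambda\setminus\varpi\Lambda$ with $p\mid Q(u)$ lies in exactly one Lagrangian adjacent to $\varpi\Lambda$. The same holds with $\overline{\varpi}$ in place of $\varpi$.
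\end{lemma}

\begin{proof}
The map $y\mapsto\ip{y}{u}$ from $\varpi\Lambda$ to $\varpi\OO/p\OO$ is nonzero by \eqref{dual}. So its kernel $R$ has index $p$ in $\varpi\Lambda$. Since $\varpi u\in R$, it also has index $p$ in $R+\OO u$. The latter is therefore a Lagrangian adjacent to $\varpi\Lambda$. If $M$ is any such Lagrangian containing $u$, then $M\cap\varpi\Lambda\subset R$. Comparing indices gives $M\cap\varpi\Lambda=R$, and then $M=R+\OO u$.
\end{proof}

\begin{proposition}\label{split}
We have
$$m(pn)-m(n)=\sum_{w\in U\backslash\Lambda_n}\frac{c(w)}{|U_w|},$$
where
$$c(w)=p^{-s}\,\#\{u\in\Lambda/p\Lambda:\ Q(u)\equiv0\bmod p,\ \ \ip{u}{w}\equiv1\bmod\varpi\}.$$
\end{proposition}

\begin{proof}
For $(g,w)\in\Sigma\times\Lambda_n$, the linear map $\varpi g^{-1}$ carries $M$, $\overline{\varpi}\Lambda$, $v$ to $\varpi\Lambda$, $M'$, $\varpi w$. Hence Lemma \ref{exchange} applies to the subsets
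\begin{align*}
A_0&=\{(M,v)\in A:\ M\text{ is adjacent to }\overline{\varpi}\Lambda,\ \ v\notin\overline{\varpi}\Lambda\},\\
B_0&=\{(M',w)\in B:\ M'\text{ is adjacent to }\varpi\Lambda,\ \ \varpi w\notin M'\}.
\end{align*}
By Lemma \ref{neighbor}, $A_0$ projects bijectively to $\Lambda_{pn}\setminus\overline{\varpi}\Lambda_n$. Its mass is thus $m(pn)-m(n)$.

By \eqref{fiber}, it remains to show that the fiber of $B_0$ over $w$ has $c(w)$ elements. By \eqref{dual}, we have $\varpi w\notin M'$ exactly when the linear form $u\mapsto\ip{u}{w}\bmod\varpi$ is nonzero on $M'/p\Lambda$. In that case it takes the value $1$ at $p^s$ points, all of which are zeros of $Q$ modulo $p$. Conversely, each $u$ counted in $c(w)$ lies outside $\varpi\Lambda$. So it belongs to exactly one Lagrangian $M'$ adjacent to $\varpi\Lambda$, and this $M'$ omits $\varpi w$.
\end{proof}

\begin{lemma}\label{local}
Let $w\in\Lambda_n$. If $w\in\overline{\varpi}\Lambda$, then $c(w)=0$. If not, then
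$$c(w)=\begin{cases}p^s+\varepsilon&\text{if $p=\delta$ and $p\nmid n$,}\\ p^s&\text{otherwise.}\end{cases}$$
\end{lemma}

\begin{proof}
Let $W=\Lambda/\varpi\Lambda\cong\F_p^{s+1}$. Since $\Lambda$ is self-dual, the linear form $u\mapsto\ip{u}{w}\bmod\varpi$ on $W$ vanishes exactly when $w\in\overline{\varpi}\Lambda$, and then $c(w)=0$. Assume that it does not vanish. It then takes the value $1$ on an affine hyperplane $H\subset W$, which consists of $p^s$ nontrivial cosets of $\varpi\Lambda$. If $p\neq\delta$, Lemma \ref{coset} gives $c(w)=p^s$.

Suppose $p=\delta$, so that $\varpi$ and $\overline{\varpi}$ are associates of $1-\zeta$. Then $t(\alpha)\equiv\alpha\bmod\varpi$ for all $\alpha\in\OO$. By \eqref{polar}, $Q$ descends to a quadratic form $W\to\F_p$, whose bilinear form is the nondegenerate form $\ip{\,}{\,}\bmod\varpi$. Write $Z(Y)$ for the number of zeros of $Q$ on a subset $Y\subset W$. Each point of $W$ has $p^{s+1}$ lifts to $\Lambda/p\Lambda$, so $c(w)=pZ(H)$.

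If $p\mid n$, then $H$ is a union of $p^{s-1}$ lines $u+\F_pw$, along which $Q(u+aw)=Q(u)+a$. Each line carries one zero, so $c(w)=p^s$.

If $p\nmid n$, we use instead that the nonzero multiples of $H$ partition $W\setminus w^\perp$. This gives
$$c(w)=\frac{p}{p-1}\bigl(Z(W)-Z(w^\perp)\bigr).$$
Every point of $W$ has a representative $x\in\Z^{s+1}$, for which $Q(x)=-\frac12\sum d_j^2$ with $d_j=x_j-x_{j-1}$. The $d_j$ identify $W$ with the space of vectors in $\F_p^{2k-1}$ whose coordinates sum to zero. Let $h$ denote the number of nonzero coordinates.

For $k=4$ and $p=2$, we have $Q\equiv h/2$, so $Z(W)=1+\binom74=36$. The space $w^\perp$ has $32$ points and contains $w$. Translation by $w$ changes $Q$ by $1$ on it, so $Z(w^\perp)=16$. Thus $c(w)=40=2^5+8$.

For $k=3$ and $p=3$, we have $Q\equiv h$. Three nonzero coordinates sum to zero exactly when they are equal, so $Z(W)=1+2\binom53=21$. The space $w^\perp$ is nondegenerate of dimension three. A smooth conic over $\F_3$ has four points, so $Z(w^\perp)=9$. Thus $c(w)=18=3^3-9$.
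\end{proof}

\begin{proof}[Proof of Theorem \ref{recursion}]
By Proposition \ref{dictionary}, we may replace $N$ by $m$. If $p$ is prime in $\OO$, apply Proposition \ref{inert}. Otherwise, note that $\Lambda_n\cap\overline{\varpi}\Lambda=\overline{\varpi}\Lambda_{n/p}$ has mass $m(n/p)$. Proposition \ref{split} and Lemma \ref{local} then give
$$m(pn)-m(n)=p^s\bigl(m(n)-m(n/p)\bigr),$$
with an additional term $\varepsilon\,m(n)$ on the right when $p=\delta$ and $p\nmid n$.
\end{proof}

\section{From the Recursion to the Formulas}

\begin{proof}[Proof of Theorem \ref{main}]
For all $p$ and $n$, the divisor sum satisfies
$$\sigma_s(pn)-(1+p^s)\sigma_s(n)+p^s\sigma_s(n/p)=0.$$
So does the function $n\mapsto\sigma_s(n/\delta)$, except when $p=\delta$ and $p\nmid n$, in which case the left side becomes $\sigma_s(n)$. Hence $\sigma_s(n)+\varepsilon\sigma_s(n/\delta)$ obeys the recursion of Theorem \ref{recursion}. Its value at $n=1$ is $1$, so by induction
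$$N(n)=N(1)\bigl(\sigma_s(n)+\varepsilon\sigma_s(n/\delta)\bigr).$$
It remains to list the tilings of size one.

{\bf Triangles:} The number of triangles is always even, because their sides are paired. The dual of a tiling by two triangles is a connected trivalent graph on two vertices. It is the theta graph or the dumbbell, and each has a single embedding in the sphere. The curvatures are $(4,4,4)$ and $(2,5,5)$, with $6$ and $2$ automorphisms respectively. Vertices of curvature $2$, $4$, $5$ contribute the factors $1/3$, $1/648$, $1/155520$ to the weight. Therefore
$$N(1)=\frac{1}{6\cdot648^3}+\frac{1}{2\cdot3\cdot155520^2}=\frac{800+9}{2^{15}3^{13}5^2}.$$

{\bf Squares:} The edges of a tiling with one face form a tree. For a square, this is the path with two edges. It has curvatures $(3,2,3)$ and $2$ automorphisms, so
$$N(1)=\frac{1}{2\cdot4\cdot96^2}=\frac{1}{2^{13}3^2}.$$

{\bf Hexagons:} Now the tree has three edges, and its white vertices are trivalent. It must be the star with a white center. This has curvatures $(2,2,2)$ and $3$ automorphisms, so
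\[
N(1)=\frac{1}{3\cdot6^3}=\frac{1}{2^33^4}.\qedhere
\]
\end{proof}

\begin{example}
The constants $\varepsilon$ came from counting points on quadrics, so it is worth testing them on tilings. The three convex tilings by two squares have curvatures $(2,3,3)$, $(1,1,3,3)$, $(2,2,2,2)$, with $2$, $2$, $8$ automorphisms. Their weights sum to
$$\frac{1}{2\cdot4\cdot96^2}+\frac{1}{2\cdot96^2}+\frac{1}{8\cdot4^4}=\frac{41}{2^{13}3^2}=\frac{\sigma_5(2)+8}{2^{13}3^2}.$$
For hexagons, $\varepsilon$ first matters at $n=3$. There are two such tilings, with nonzero curvatures $(2,2,2)$ and $(1,1,2,2)$, and with automorphism groups of orders $3$ and $1$. Their weights sum to
$$\frac{1}{3\cdot6^3}+\frac{1}{6^2}=\frac{19}{2^33^4}=\frac{\sigma_3(3)-9}{2^33^4}.$$
\end{example}

\end{document}
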